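# One distributional inequality behind the affine logarithmic HLS and Sobolev inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cai's affine logarithmic Hardy–Littlewood–Sobolev (HLS) inequality and affine Beckner-type logarithmic Sobolev inequality, with sharp constants and all equality cases. The two deficits are integrals of one non-negative function, a difference of two distribution functions, against $dr/r$ and $dr/r^2$ respectively. Beyond basic analysis and probability, we use only Riesz's rearrangement inequality, without its equality cases. The Euclidean inequalities are not assumed.

## 1. Results

Let $n\ge1$. Write $B$ for the unit ball of $\mathbb R^n$, $\omega_n$ for its volume, $\sigma$ for the uniform probability measure on $\mathbb S^{n-1}$, and $\psi=\Gamma'/\Gamma$. Functions that agree almost everywhere are identified.

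A star-shaped set $K$ with measurable radial function $\rho_K:\mathbb S^{n-1}\to[0,\infty]$ has gauge $\|tu\|_K=t/\rho_K(u)$ and volume $|K|=\omega_n\int\rho_K^n\,d\sigma$. Call $K$ *normalized* if $|K|=\omega_n$. Put
$$
\mu(x)=c_n(1+|x|^2)^{-n},\qquad c_n=\frac{\Gamma(n)}{\pi^{n/2}\,\Gamma(n/2)},
$$
so that $\int\mu=1$, and
$$
\gamma_n=-\tfrac1n\log c_n+\tfrac12\big(\psi(n)-\psi(\tfrac n2)\big),\qquad
\gamma_0=\tfrac1n\log c_n+\tfrac12\big(\psi(1)-\psi(\tfrac n2)\big).
$$
For $f\ge0$ let $G(z)=\int f(x)f(x+z)\,dx$. The star-shaped sets $\mathrm S_nf$ and $\mathrm R_0f$ of Haddad and Ludwig [10] are defined by
$$
\rho_{\mathrm S_nf}(u)^n=\int_0^\infty t^{n-1}G(tu)\,dt,\qquad
\log\rho_{\mathrm R_0f}(u)=\psi(1)+\int_0^\infty\frac{G(tu)-e^{-t}}{t}\,dt .
$$

We prove both main theorems of Cai [4].

**Theorem 1.** *Let $f\ge0$ satisfy $\|f\|_1=1$, $\int f\log(1+|x|^2)\,dx<\infty$ and $f\log f\in L^1$. Then*
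$$
\begin{aligned}
-\iint f(x)f(y)\log|x-y|\,dx\,dy
&\le-\iint f(x)f(y)\log\|x-y\|_{\mathrm S_nf}\,dx\,dy+\frac1n\log(n\omega_n)\\
&\le\frac1n\int f\log f+\gamma_n .
\end{aligned}
$$
*Equality holds in the first inequality if $f$ is radial. It holds in the second if and only if $f(x)=A(1+|\phi(x-x_0)|^2)^{-n}$ for some $A>0$, $\phi\in\mathrm{GL}(n)$ and $x_0\in\mathbb R^n$.*

**Theorem 2.** *Let $f\ge0$ satisfy $\|f\|_2=1$ and $f^2\log f\in L^1$. Then*
$$
\gamma_0-\frac2n\int f^2\log f\ \ge\ \frac1n\log\frac{|\mathrm R_0f|}{\omega_n}\ \ge\ \int\log\rho_{\mathrm R_0f}\,d\sigma .
$$
*Equality holds in the first inequality if and only if $f(x)=A(1+|\phi(x-x_0)|^2)^{-n/2}$ for some $A>0$, $\phi\in\mathrm{GL}(n)$ and $x_0\in\mathbb R^n$. It holds in the second if $f$ is radial.*

In Theorem 2, Cai also assumes $f\in W^{\beta,2}$ for some $\beta\in(0,\frac12)$. We do not need this. We show that $\log\rho_{\mathrm R_0f}$ exists in $[-\infty,\infty)$ almost everywhere, and we allow the last two terms to be $-\infty$.

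### Previous work

The Euclidean logarithmic HLS inequality is due to Carlen and Loss [6] and Beckner [1]. The Euclidean version of Theorem 2 is due to Beckner [2]; see also Frank, König and Tang [9] for its extremals. Both are limits of Lieb's sharp HLS inequality [11], whose affine version was proved by Haddad and Ludwig [10].

To my knowledge, the only previous proofs of Theorems 1 and 2 are those of [4]. There, Theorem 1 is deduced from the Carlen–Loss theorem with its equality cases, Riesz's inequality, and Burchard's theorem [3] on equality in Riesz's inequality. Theorem 2 is obtained by differentiating the affine HLS inequality at an endpoint, which requires a series of continuity and approximation lemmas. Its equality cases use an anisotropic Pólya–Szegő inequality, Burchard's theorem, conformal invariance, two classification results from [6], and a further limiting argument.

### What is new

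We replace these arguments by one statement. Let $p$ be a probability density on $\mathbb R^n$ and let $K$ be normalized. Take independent $X,Y,U,V$, where $X,Y$ have density $p$ and $U,V$ are uniform on $(0,1)$. Define
$$
D_{p,K}=\sqrt{UV\,p(X)\,p(Y)}\;\|X-Y\|_K^n,\qquad F_{p,K}(r)=\mathbb P(D_{p,K}<r).
$$
Write $D_*=D_{\mu,B}$ and $F_*=F_{\mu,B}$.

**Theorem 3.** *For all $r>0$ we have $F_{p,K}(r)\le F_*(r)$. Equality holds for all $r>0$ if and only if, for some $\phi\in\mathrm{GL}(n)$ and $x_0\in\mathbb R^n$,*
$$
p(x)=|\det\phi|\,\mu(\phi(x-x_0))\quad\text{and}\quad\|z\|_K=|\det\phi|^{-1/n}|\phi z|\quad\text{a.e.}\tag{1}
$$

The functional $F_{p,K}(r)$ is bounded and $L^1$-continuous, so the proof involves no singular kernels and no regularity questions. Theorems 1 and 2, with their equality cases, then follow from the exact deficit formulas (8) and (12). Theorem 3, these two formulas, and the elementary argument of §2.4 that replaces Burchard's theorem appear to be new.

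Several ideas are borrowed, although the corresponding results are not assumed. Passing to the sphere is due to Lieb [11]. Section 2.2 is a variational form of the competing symmetries of Carlen and Loss [5]. Section 2.3 amounts to the equality case of a Carlson–Levin inequality (compare [7]). Section 2.4 uses Pólya's characterization of the Gaussian [13]. Adapting $K$ to $f$ is the device of [10] and [4].

### The result we quote

Let $f^*$ denote the symmetric decreasing rearrangement of $f$, and put
$$I(f,g,k)=\iint f(x)g(y)k(x-y)\,dx\,dy.$$

**Riesz's inequality** [12, Theorem 3.7]. *If $f,g,k\ge0$ are measurable and their superlevel sets at positive levels have finite measure, then $I(f,g,k)\le I(f^*,g^*,k^*)$.*

## 2. Proof of Theorem 3

### 2.1. Four observations

The pairs $(X,Up(X))$ and $(Y,Vp(Y))$ are independent uniform points of the subgraph $\{(x,s):0<s<p(x)\}$. Hence
$$
F_{p,K}(r)=\int_0^\infty\!\!\int_0^\infty I\big(1_{\{p>s\}},\,1_{\{p>t\}},\,1_{\{\sqrt{st}\,\|\cdot\|_K^n<r\}}\big)\,ds\,dt.\tag{2}
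$$
We also use the auxiliary functional
$$
L(p)=\int(p/\mu)^{1+1/n}\mu\,dx=c_n^{-1/n}\int(1+|x|^2)\,p^{1+1/n}\,dx .
$$
By Jensen's inequality, $L(p)\ge1$, with equality only for $p=\mu$.

**(a) Continuity.** The subgraphs of two densities $p$ and $q$ differ by a set of measure $\|p-q\|_1$. Therefore $|F_{p,K}-F_{q,K}|\le2\|p-q\|_1$.

**(b) Affine invariance.** The law of $D_{p,K}$ is unchanged if we replace $p(x)$ by $|\det\phi|\,p(\phi(x-x_0))$ and $\|z\|_K$ by $|\det\phi|^{-1/n}\|\phi z\|_K$. So (1) implies $F_{p,K}=F_*$. Taking $\phi$ scalar, we may also dilate $p$ without changing $K$.

**(c) Rearrangement.** Riesz's inequality in (2) gives $F_{p,K}\le F_{p^*,B}$.

Moreover $L(p^*)\le L(p)$, and if these are equal and finite, then $p=p^*$. This follows from the layer-cake formula for $p^{1+1/n}$: among sets $E$ of given finite volume, the centered ball is the unique minimizer of $\int_E(1+|x|^2)\,dx$.

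**(d) Rotations of the sphere.** The stereographic map $\Sigma(x)=(2x,1-|x|^2)/(1+|x|^2)$ carries $\mu\,dx$ to the uniform probability measure on $\mathbb S^n$, and
$$
|\Sigma(x)-\Sigma(y)|^2=\frac{4|x-y|^2}{(1+|x|^2)(1+|y|^2)}.
$$
Write $p=\mu\cdot(\tilde p\circ\Sigma)$. Then $\xi=\Sigma(X)$ and $\eta=\Sigma(Y)$ have density $\tilde p$ with respect to that measure, and
$$
D_{p,B}=c_n\sqrt{UV\,\tilde p(\xi)\,\tilde p(\eta)}\;\big(|\xi-\eta|/2\big)^n.\tag{3}
$$
For $R\in O(n+1)$, the density $p_R=\mu\cdot(\tilde p\circ R\circ\Sigma)$ therefore satisfies $F_{p_R,B}=F_{p,B}$ and $L(p_R)=L(p)$.

### 2.2. The inequality

The functions $\min(p,M\mu)$, rescaled to have integral one, converge to $p$ in $L^1$ as $M\to\infty$. By (a), we may thus assume that $p\le M\mu$ for some $M$.

Let $\mathcal C$ be the set of symmetric decreasing probability densities $q$ with
$$q\le M\mu\qquad\text{and}\qquad F_{q,B}\ge F_{p,K}\ \text{ on }(0,\infty).$$
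Rearrangement preserves order and $\mu^*=\mu$, so $p^*\in\mathcal C$ by (c). By Helly's selection theorem, a minimizing sequence for $L$ in $\mathcal C$ has a subsequence converging almost everywhere. By dominated convergence and (a), its limit $q$ lies in $\mathcal C$ and minimizes $L$ there.

For every $R\in O(n+1)$, (c) and (d) show that $(q_R)^*\in\mathcal C$. Hence
$$
L(q)\le L\big((q_R)^*\big)\le L(q_R)=L(q)<\infty .
$$
By (c), $q_R$ is radial. In particular, $\tilde q\circ R$ is invariant under the sign change $\tau$ of the first coordinate. So $\tilde q$ is invariant under every reflection $R\tau R^{-1}$. These generate $O(n+1)$, so $\tilde q=1$ almost everywhere. Thus $\mu=q\in\mathcal C$, which says that $F_{p,K}\le F_*$.

### 2.3. Equality determines $p^*$

Now let $p$ be any density with $F_{p,K}=F_*$. By (c) and §2.2, also $F_{p^*,B}=F_*$. Put $m_j=\int|x|^j(p^*)^{1+1/n}dx$ for $j=0,2$. Since $p^*$ is even,
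$$
\mathbb E D_*^{2/n}=(1+\tfrac1n)^{-2}\iint\big(p^*(x)p^*(y)\big)^{1+1/n}|x-y|^2\,dx\,dy=2(1+\tfrac1n)^{-2}m_0m_2 .
$$
By (3), $D_*$ is bounded. So $m_0$ and $m_2$ are finite, and their product is the same as for $\mu$.

Replacing $p(x)$ by $\lambda^np(\lambda x)$ changes $(m_0,m_2)$ to $(\lambda m_0,m_2/\lambda)$. By (b), we may therefore assume $m_0=m_2$. This relation also holds for $\mu$, because the last coordinate has mean zero on $\mathbb S^n$. Hence $m_0+m_2$ is the same for $p^*$ and $\mu$. That is, $L(p^*)=L(\mu)=1$, and so $p^*=\mu$.

### 2.4. Equality determines $p$ and $K$

The idea is to keep the level sets of $p$ and replace its profile by a Gaussian one.

Since $p^*=\mu$, we can write $p=c_n(1+N^2)^{-n}$, where $N:\mathbb R^n\to[0,\infty]$ and $|\{N<a\}|=\omega_na^n$. Since $F_{p,K}=F_{p^*,B}$, Riesz's inequality in (2) is an equality for almost every $(r,s,t)$. After a change of variables, this gives
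$$
I\big(1_{\{N<a\}},1_{\{N<b\}},1_{\{\|\cdot\|_K<c\}}\big)=I(1_{aB},1_{bB},1_{cB})\quad\text{for a.e. }(a,b,c)\in(0,\infty)^3.\tag{4}
$$
For $t>0$ define three equimeasurable probability densities
$$
g_t=t^{-n/2}e^{-\pi N^2/t},\qquad k_t=t^{-n/2}e^{-\pi\|\cdot\|_K^2/t},\qquad h_t=t^{-n/2}e^{-\pi|\cdot|^2/t}.
$$

**Claim.** *If $X_s$ and $X_t'$ are independent with densities $g_s$ and $g_t$, then $X_s-X_t'$ has density $k_{s+t}$.*

Let $w\in L^1\cap L^\infty$ be the density of $X_s-X_t'$. The layer-cake formula, (4) and $h_s*h_t=h_{s+t}$ give
$$
\langle w,k_{s+t}\rangle=I(g_s,g_t,k_{s+t})=I(h_s,h_t,h_{s+t})=\|k_{s+t}\|_2^2 .
$$
Riesz's inequality gives
$$
\|w\|_2^2=I(g_s,g_t,w)\le\langle h_{s+t},w^*\rangle\le\|k_{s+t}\|_2\,\|w\|_2 .
$$
Hence $\|w-k_{s+t}\|_2^2=\|w\|_2^2-\|k_{s+t}\|_2^2\le0$, which proves the claim.

Let $\chi$ and $\hat g_t$ be the characteristic functions of $k_1$ and $g_t$. Since the gauge is homogeneous, the claim says
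$$\hat g_s(\zeta)\,\overline{\hat g_t(\zeta)}=\chi(\sqrt{s+t}\,\zeta).$$
Taking $s=t$ shows that $\chi\ge0$. Taking absolute values then gives
$$\chi(\sqrt{s+t}\,\zeta)^2=\chi(\sqrt{2s}\,\zeta)\,\chi(\sqrt{2t}\,\zeta).$$
With $s=\frac12$ and $t\to0$ we obtain $\chi(\zeta)=\chi(\zeta/\sqrt2)^2$, and by iteration $\chi(\zeta)=\chi(2^{-j}\zeta)^{4^j}$. Since $\chi(2^{-j}\zeta)\to1$, it follows that $\chi>0$ and
$$
-\log\chi(\zeta)=\lim_{j\to\infty}\int4^j\big(1-\cos(2^{-j}\zeta\cdot z)\big)k_1(z)\,dz=\frac12\int(\zeta\cdot z)^2k_1(z)\,dz .
$$
The last step is monotone convergence, as $1-\cos2x\le4(1-\cos x)$.

So $-\log\chi$ is a finite, positive definite quadratic form. Therefore $k_1(z)=|\det\phi|\,e^{-\pi|\phi z|^2}$ for some $\phi\in\mathrm{GL}(n)$. Since $\|k_1\|_\infty=1$, we get $|\det\phi|=1$ and $\|z\|_K=|\phi z|$ almost everywhere.

Finally, $X_t-X_t'$ is now Gaussian with covariance $O(t)$. So $X_t'$ is square integrable with covariance $O(t)$. As $X_1-X_t'$ is centered, $\mathbb EX_t'=\mathbb EX_1=:x_0$ for all $t$. Thus $X_t'\to x_0$ in probability as $t\to0$, and the claim shows that $X_1-x_0$ has density $k_1$. This means $N(x)=|\phi(x-x_0)|$ almost everywhere. Undoing the dilation of §2.3 gives (1). ∎

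## 3. Proof of Theorem 1

For independent uniform $\xi,\eta\in\mathbb S^n$, the product $\xi\cdot\eta$ has density proportional to $(1-t^2)^{n/2-1}$. So $|\xi-\eta|^2/4$ has the law $\mathrm{Beta}(\frac n2,\frac n2)$, and (3) gives
$$
\mathbb ED_*^\theta=\frac{c_n^\theta}{(1+\theta/2)^2}\,\frac{\Gamma(n)\,\Gamma(\frac n2+\frac{n\theta}2)}{\Gamma(\frac n2)\,\Gamma(n+\frac{n\theta}2)},\qquad\theta>-1.\tag{5}
$$
Differentiating at $\theta=0$ yields
$$
\mathbb E\log D_*=-1-n\gamma_n.\tag{6}
$$

Take $p=f$ and any normalized $K$. By Theorem 3, the negative part of $\log D_{f,K}$ is integrable. Since $\mathbb E\log U=-1$, we have, in $(-\infty,\infty]$,
$$
\int_0^\infty\big(1_{\{r>1\}}-F_{f,K}(r)\big)\frac{dr}r=\mathbb E\log D_{f,K}=\int f\log f-1+n\,\mathbb E\log\|X-Y\|_K.\tag{7}
$$
Subtracting (6) gives the first deficit formula:
$$
\boxed{\ \frac1n\int f\log f+\gamma_n+\mathbb E\log\|X-Y\|_K=\frac1n\int_0^\infty\big(F_*-F_{f,K}\big)(r)\,\frac{dr}r\ \ge0.\ }\tag{8}
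$$
The case $K=B$, together with $|x-y|^2\le(1+|x|^2)(1+|y|^2)$, shows that $\mathbb E\log|X-Y|$ is finite.

Now choose $K=(n\omega_n)^{1/n}\mathrm S_nf$. Since $X-Y$ has density $G$, its direction has density $\rho_K^n$ with respect to $\sigma$. In particular, $K$ is normalized. The middle term of Theorem 1 equals
$$
-\mathbb E\log\|X-Y\|_K=-\mathbb E\log|X-Y|+\frac1n\int\rho_K^n\log\rho_K^n\,d\sigma .
$$
The last integral is non-negative by Jensen's inequality, and it vanishes if $f$ is radial. This proves the first inequality and its equality statement.

The second inequality is (8). Equality there forces $F_{f,K}=F_*$ almost everywhere, hence everywhere by left continuity. By Theorem 3, $f$ then has the stated form.

Conversely, if $f$ has that form, then $G(z)$ is a function of $|\phi z|$. So $\rho_K(u)$ is proportional to $1/|\phi u|$, the pair $(f,K)$ satisfies (1), and (8) vanishes. ∎

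## 4. Proof of Theorem 2

Write $\rho_0=\rho_{\mathrm R_0f}$. Since $\psi(1)=\int_0^\infty(e^{-t}-1_{\{t<1\}})\,dt/t$, the definition of $\rho_0$ is equivalent to
$$
\log\frac{\rho_0(u)}{\lambda}=\int_0^\infty\frac{G(tu)-1_{\{t<\lambda\}}}{t}\,dt\qquad(0<\lambda<\infty).\tag{9}
$$
We evaluate
$$
\Lambda(F)=\int_0^\infty\Big(\frac{F(r)}{4\omega_n}-\min(r,1)\Big)\frac{dr}{r^2},
$$
first for $F=F_{f^2,K}$ with $K$ normalized, and then explicitly for $F=F_*$.

**Step 1: an identity.** Put $v(z)=\|z\|_K^n$, so that $|\{v<r\}|=\omega_nr$. For $a,b>0$ let
$$G_{ab}(z)=|\{x:f(x+z)>a,\ f(x)>b\}|.$$
Then $G_{ab}(z)\le G_{ab}(0)=|\{f>\max(a,b)\}|$, and
$$
\iint G_{ab}(z)\,da\,db=G(z),\qquad\iint G_{ab}(0)\log(ab)\,da\,db=2\int f^2\log f-2 .
$$
The last double integral converges absolutely because $f^2\log f\in L^1$.

Substitute $s=a^2$, $t=b^2$ in (2) to get the first line below. The second line follows from $G(0)=1$.
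$$
\begin{aligned}
F_{f^2,K}(r)&=\iiint4ab\,G_{ab}(z)\,1_{\{abv<r\}}\,dz\,da\,db,\\
4\omega_n\min(r,1)&=\iiint4ab\,G_{ab}(0)\,1_{\{abv<1\}}\,1_{\{abv<r\}}\,dz\,da\,db .
\end{aligned}
$$
In particular, $F_{f^2,K}(r)\le4\omega_nr$ for $r\le1$. Subtract the two lines and integrate against $dr/r^2$:
$$
\Lambda(F_{f^2,K})=\frac1{\omega_n}\iiint\frac{G_{ab}(z)-G_{ab}(0)1_{\{abv<1\}}}{v(z)}\,dz\,da\,db .
$$
The integrand is non-positive where $abv<1$. Elsewhere it is non-negative, with integral $\frac14\mathbb E[D^{-1}1_{\{D\ge1\}}]\le\frac14$, where $D=D_{f^2,K}$. So Fubini's theorem applies, here and below, with values in $[-\infty,\infty)$.

Next replace the cutoff $1_{\{abv<1\}}$ by $1_{\{v<1\}}$. We have
$$
\frac1{\omega_n}\int\frac{1_{\{v<1\}}-1_{\{abv<1\}}}{v(z)}\,dz=\log(ab),
$$
and this integrand has constant sign for fixed $a,b$. The correction term is therefore absolutely integrable, and
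$$
\begin{aligned}
\Lambda(F_{f^2,K})&=2\int f^2\log f-2+\frac1{\omega_n}\int\frac{G(z)-1_{\{v<1\}}}{v(z)}\,dz\\
&=2\int f^2\log f-2+n\int_{\{\rho_K>0\}}\rho_K^n\log\frac{\rho_0}{\rho_K}\,d\sigma ,
\end{aligned}\tag{10}
$$
by polar coordinates and (9). The case $K=B$ of this computation shows that $\log\rho_0$ exists in $[-\infty,\infty)$ almost everywhere and has integrable positive part.

**Step 2: the constant.** For $0<\varepsilon<1$, Tonelli's theorem and (5) give
$$
\begin{aligned}
(1-\varepsilon)\int_0^\infty\Big(\frac{F_*(r)}{4\omega_n}-\min(r,1)\Big)r^{\varepsilon-2}\,dr
&=\frac{\mathbb ED_*^{\varepsilon-1}}{4\omega_n}-\frac1\varepsilon\\
&=\frac1\varepsilon\left(\frac{c_n^\varepsilon\,\Gamma(1+\frac{n\varepsilon}2)\,\Gamma(\frac n2)}{(1+\varepsilon)^2\,\Gamma(\frac n2+\frac{n\varepsilon}2)}-1\right).
\end{aligned}
$$
Let $\varepsilon\downarrow0$. On $(0,1)$ the integrand is non-positive, by Step 1 with $f=\sqrt\mu$, so monotone convergence applies. On $(1,\infty)$ dominated convergence applies. We obtain
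$$
\Lambda(F_*)=\log c_n-2+\tfrac n2\big(\psi(1)-\psi(\tfrac n2)\big)=n\gamma_0-2.\tag{11}
$$
Subtracting (10) from (11) and using Theorem 3 gives the second deficit formula:
$$
\boxed{\ \gamma_0-\frac2n\int f^2\log f-\int_{\{\rho_K>0\}}\rho_K^n\log\frac{\rho_0}{\rho_K}\,d\sigma=\frac1{4n\omega_n}\int_0^\infty\big(F_*-F_{f^2,K}\big)(r)\,\frac{dr}{r^2}\ \ge0.\ }\tag{12}
$$

**Step 3: the choice of $K$.** The second inequality of Theorem 2 is Jensen's inequality for $\rho_0^n$. It is an equality when $f$ is radial, since $\rho_0$ is then constant.

If $|\mathrm R_0f|=0$, the first inequality holds and is strict. Otherwise, for $m>0$, apply (12) with
$$\rho_K=\frac{\min(\rho_0,m)}{\kappa_m},\qquad\kappa_m^n=\int\min(\rho_0,m)^n\,d\sigma .$$
Since $\rho_0/\rho_K\ge\kappa_m$ wherever $\rho_K>0$, we get
$$\log\kappa_m\le\gamma_0-\frac2n\int f^2\log f .$$
Letting $m\to\infty$ proves the first inequality, and shows that $|\mathrm R_0f|<\infty$.

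We may therefore take $K$ to be the normalized dilate of $\mathrm R_0f$. The left side of (12) is then exactly the deficit in the first inequality. If it vanishes, then $F_{f^2,K}=F_*$ by left continuity, and Theorem 3 shows that $f$ has the stated form.

Conversely, let $f^2=|\det\phi|\,\mu(\phi(\cdot-x_0))$. The set $\mathrm R_0\sqrt\mu$ is a ball, and its radius $\kappa$ is positive and finite by (12) for the pair $(\sqrt\mu,B)$. A change of variables in (9) gives $\rho_0(u)=\kappa/|\phi u|$. So, with $K$ the normalized dilate of $\mathrm R_0f$, the pair $(f^2,K)$ satisfies (1), and the deficit vanishes. ∎

**Remark.** Other weights give the non-logarithmic inequalities. Let $\alpha>0$, and suppose that $p=f^{2n/(n+\alpha)}$ is a probability density. Then
$$
\mathbb E D_{p,K}^{\alpha/n-1}=\Big(\frac{2n}{n+\alpha}\Big)^2\iint f(x)f(y)\,\|x-y\|_K^{\alpha-n}\,dx\,dy .
$$
By Theorem 3, the pairs (1) are exactly the maximizers of this quantity for $\alpha<n$, and exactly its minimizers for $\alpha>n$. For $K=B$ these are the one-function forms of Lieb's sharp HLS inequality [11] and of its reverse [8]. For general $K$ they are the anisotropic inequalities underlying [10].

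## References

1. W. Beckner, *Sharp Sobolev inequalities on the sphere and the Moser–Trudinger inequality*, Ann. of Math. 138 (1993), 213–242.
2. W. Beckner, *Pitt's inequality and the uncertainty principle*, Proc. Amer. Math. Soc. 123 (1995), 1897–1905.
3. A. Burchard, *Cases of equality in the Riesz rearrangement inequality*, Ann. of Math. 143 (1996), 499–527.
4. X. Cai, *Affine logarithmic HLS and Beckner-type logarithmic Sobolev inequalities*, arXiv:2504.09251.
5. E. Carlen and M. Loss, *Extremals of functionals with competing symmetries*, J. Funct. Anal. 88 (1990), 437–456.
6. E. Carlen and M. Loss, *Competing symmetries, the logarithmic HLS inequality and Onofri's inequality on $S^n$*, Geom. Funct. Anal. 2 (1992), 90–104.
7. J. A. Carrillo, M. G. Delgadino, J. Dolbeault, R. L. Frank and F. Hoffmann, *Reverse Hardy–Littlewood–Sobolev inequalities*, J. Math. Pures Appl. 132 (2019), 133–165.
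8. J. Dou and M. Zhu, *Reversed Hardy–Littlewood–Sobolev inequality*, Int. Math. Res. Not. (2015), 9696–9726.
9. R. L. Frank, T. König and H. Tang, *Classification of solutions of an equation related to a conformal log Sobolev inequality*, arXiv:2003.08135.
10. J. Haddad and M. Ludwig, *Affine Hardy–Littlewood–Sobolev inequalities*, arXiv:2212.12194.
11. E. H. Lieb, *Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities*, Ann. of Math. 118 (1983), 349–374.
12. E. H. Lieb and M. Loss, *Analysis*, 2nd ed., American Mathematical Society, 2001.
13. G. Pólya, *Herleitung des Gaußschen Fehlergesetzes aus einer Funktionalgleichung*, Math. Z. 18 (1923), 96–108.
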